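\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\symGr}[1]{\mathfrak{S}(#1)}
\newcommand{\altGr}[1]{\mathfrak{A}(#1)}
\newcommand{\PCard}[1]{\operatorname{P}_{\operatorname{card}}(#1)}

\begin{document}

\title[An Elementary Lower Bound for Symmetric Extensions of Permutahedra]{An Elementary Proof of the Quadratic Lower Bound for Symmetric Extensions of Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pashkovich proved that, for $n\ge 9$, symmetric extensions of the permutahedron $\Pi_n$ and of the cardinality indicating polytope have at least $n(n-1)/2$ facets. His proof and the later one by Braun and Pokutta rest on the classification of permutation groups of small index. We give a short proof in which one orthogonal projection takes the place of this classification. It uses nothing beyond linear algebra and linear programming duality, and it works for all $n\ge 3$.
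\end{abstract}
\maketitle

\section{Introduction}

A polytope with many facets may be the projection of a polytope with few facets, called an extension. How much can be saved in this way depends on whether the extension has to share the symmetries of the original polytope.

The standard example is the permutahedron $\Pi_n\subseteq\RR^n$, whose vertices are the $n!$ rearrangements of $(1,2,\dots,n)$. It has $2^n-2$ facets, but it is the image of the Birkhoff polytope of doubly stochastic matrices under $Z\mapsto(1,2,\dots,n)Z$. This extension has $n^2$ facets and is symmetric with respect to all coordinate permutations. If symmetry is not required, the optimal size is $\Theta(n\log n)$, as Goemans showed~\cite{Goe}.

A second example is the cardinality indicating polytope
\[
 \PCard{n}=\operatorname{conv}\{(\chi(W),e_{|W|+1}) : W\subseteq[n]\}\subseteq\RR^n\times\RR^{n+1},
\]
where $[n]=\{1,\dots,n\}$, $\chi(W)$ is the characteristic vector of $W$, and $e_k$ is the $k$-th unit vector. It too has a symmetric extension of size $O(n^2)$ and a non-symmetric one of size $O(n\log n)$; see~\cite{Pas}.

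Pashkovich~\cite{Pas} proved that for $n\ge9$ neither polytope has a symmetric extension with fewer than $\binom n2$ facets. Following Yannakakis~\cite{Yan} and Kaibel, Pashkovich and Theis~\cite{KPT}, he determines how the alternating group acts on a small extension, and then constructs a signed combination of vertices that violates a valid inequality. Braun and Pokutta~\cite[Section~6]{BP} shortened the argument and covered both polytopes by one criterion. Both proofs depend on the theorem that a subgroup of small index in the symmetric or alternating group contains all even permutations fixing a small set pointwise (see~\cite{Yan} and~\cite[Section~5.2]{DM}). That theorem also underlies later work on symmetric linear programs, such as~\cite{CLRS,Pok}.

We show that it is not needed here. The slack of either polytope in the inequality indexed by a set $S\subseteq[n]$ is linear in $\chi(S)$ once $|S|$ is fixed. In a nonnegative factorization of the slacks, we may therefore replace each factor that depends on $S$ by its linear part. In general this destroys nonnegativity. But a list of $n$ coefficients with fewer than $\binom n2$ rearrangements has $n-1$ equal entries. In that case the values of the linear part are averages of the original factor, and so they are nonnegative.

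This projection step (Lemma~\ref{lem:projection}) is the new ingredient. The factorization that precedes it is due to Yannakakis~\cite{Yan}, with a symmetric version by Gouveia, Parrilo and Thomas~\cite{GPT}. Invariant families of nonnegative functions are used for the same purpose in~\cite[Section~4]{CLRS}. The count that follows it, in which each orbit accounts for at most two cardinalities, is adapted from~\cite{Pas,BP}. We prove all three steps in full.

Section~\ref{sec:definitions} fixes the definitions and derives the factorization. Section~\ref{sec:quadratic} proves the lower bound under three conditions, which Sections~\ref{sec:perm} and~\ref{sec:card} verify for the two polytopes.

\section{Extensions, Factorizations and Symmetry}
\label{sec:definitions}

Throughout, $n\ge3$. The symmetric group $\symGr{n}$ acts on $\RR^m$, $m\ge n$, by permuting the first $n$ coordinates, so that $(\pi.x)_{\pi(i)}=x_i$. Let $P\subseteq\RR^m$ be an invariant polytope with vertex set $X$.

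An \emph{extension} of $P$ is a polytope $Q\subseteq\RR^D$ with a linear map $p:\RR^D\to\RR^m$ such that $p(Q)=P$. Its \emph{size} is the number of facets of $Q$. As in~\cite{Pas}, it is \emph{symmetric} if each $\pi\in\symGr{n}$ admits an affine bijection $\varkappa_\pi$ of $\RR^D$ with $\varkappa_\pi(Q)=Q$ and
\begin{equation}\label{eq:symmetric}
 p(\varkappa_\pi(y))=\pi.p(y)
\end{equation}
for all $y\in p^{-1}(X)$. Both sides are affine in $y$, so \eqref{eq:symmetric} holds on $\operatorname{conv}p^{-1}(X)=p^{-1}(P)$, and in particular on $Q$.

Let $\cS$ be the set of nonempty proper subsets of $[n]$. The group $\symGr{n}$ acts on functions $f:\cS\to\RR$ by $(\pi.f)(\pi(S))=f(S)$.

\begin{lemma}\label{lem:factorization}
Let $\sigma_S$, $S\in\cS$, be affine functions with minimum $0$ on $P$ such that $\sigma_{\pi(S)}(\pi.x)=\sigma_S(x)$ for all $\pi$, $S$ and $x$. If $Q,p$ is a symmetric extension of $P$ of size $d$, then there are nonnegative functions $a_1,\dots,a_d$ on $\cS$ and $b_1,\dots,b_d$ on $Q$ such that the set $\{a_1,\dots,a_d\}$ is $\symGr{n}$-invariant and
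\begin{equation}\label{eq:factorization}
 \sigma_S(p(y))=\sum_{j=1}^d a_j(S)\,b_j(y)\qquad\text{for all }S\in\cS,\ y\in Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_j$ be the affine function on $Q$ that is $0$ on the $j$-th facet and $1$ at the barycenter of the vertices of $Q$. By linear programming duality, the closed convex set
\[
 \Lambda_S=\Bigl\{\lambda\in\RR^d_+ : \sigma_S\circ p=\sum_j\lambda_jb_j\text{ on }Q\Bigr\}
\]
is nonempty. Let $(a_1(S),\dots,a_d(S))$ be its unique point of least Euclidean norm. Then \eqref{eq:factorization} holds.

The map $\varkappa_\pi$ fixes the barycenter and permutes the facets, so there is a permutation $\rho$ of $[d]$ with $b_{\rho(j)}\circ\varkappa_\pi=b_j$ for all $j$. By~\eqref{eq:symmetric} we also have $\sigma_{\pi(S)}\circ p\circ\varkappa_\pi=\sigma_S\circ p$ on $Q$. Hence $\lambda\mapsto(\lambda_{\rho(j)})_{j\in[d]}$ is a norm-preserving bijection from $\Lambda_{\pi(S)}$ to $\Lambda_S$. This gives $a_{\rho(j)}(\pi(S))=a_j(S)$ for all $S$, that is, $\pi.a_j=a_{\rho(j)}$.
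\end{proof}

\section{Symmetric Extensions of Quadratic Size}
\label{sec:quadratic}

The aim of this section is Theorem~\ref{thm:general}. Give $\RR^{\cS}$ its standard inner product, and let $L$ be the subspace of all functions of the form
\[
 f(S)=\sum_{i\in S}c_{|S|,i}\,,\qquad c\in\RR^{(n-1)\times n}.
\]
The matrix $c$ is determined by $f$. Indeed, if $f=0$, then comparing two $k$-sets that differ by one exchange shows that row $k$ is constant, and hence zero. The group $\symGr{n}$ preserves $L$ and acts on it by permuting the columns of $c$.

Call $v\in[n]$ a \emph{center} of $f\in L$ if all columns of $c$ other than the $v$-th are equal. In this case $f(S)$ depends only on $|S|$ and on whether $v\in S$. If moreover $f$ is not a function of $|S|$ alone, then column $v$ differs from the others. Since $n\ge3$, the center is then unique and the orbit of $f$ has exactly $n$ elements.

\begin{lemma}\label{lem:projection}
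Let $f$ be the orthogonal projection onto $L$ of a nonnegative function $a\in\RR^{\cS}$. If the orbit of $f$ has fewer than $\binom n2$ elements, then $f$ has a center and is nonnegative.
\end{lemma}

\begin{proof}
If the columns of the matrix of $f$ are all distinct, they have $n!\ge\binom n2$ rearrangements. If some column occurs exactly $r$ times with $2\le r\le n-2$, they have at least $\binom nr\ge\binom n2$ rearrangements. So some column occurs at least $n-1$ times, and $f$ has a center $v$.

Thus $f$ is constant on each of the classes
\[
 \{S : |S|=k,\ v\in S\}\quad\text{and}\quad\{S : |S|=k,\ v\notin S\},\qquad k\in[n-1],
\]
which partition $\cS$. Their indicator functions lie in $L$: take row $k$ of $c$ to be $e_v$ and $\frac1k(1,\dots,1)-e_v$, respectively, and all other rows to be zero. As $a-f$ is orthogonal to $L$, the value of $f$ on each class is the average of $a$ over that class, which is nonnegative.
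\end{proof}

For $w\in[n-1]$ put $S_w=[w-1]\cup\{w+1\}$, where $[0]=\varnothing$.

\begin{theorem}\label{thm:general}
Let $\sigma_S$, $S\in\cS$, be affine functions that are nonnegative on $P$ and satisfy the following conditions:
\begin{enumerate}[\upshape(i)]
\item $\sigma_{\pi(S)}(\pi.x)=\sigma_S(x)$ for all $\pi$, $S$ and $x$;
\item for every $x\in P$, the function $S\mapsto\sigma_S(x)$ lies in $L$;
\item for every $w\in[n-1]$, there is $x^w\in P$ with $\sigma_{S_w}(x^w)>0$ and $\sigma_{[k]}(x^w)=0$ for all $k\in[n-1]$.
\end{enumerate}
Then every symmetric extension of $P$ has size at least $\binom n2$.
\end{theorem}

\begin{proof}
Suppose that $Q,p$ is a symmetric extension of size $d<\binom n2$. By (i) and (iii) each $\sigma_S$ has minimum $0$ on $P$. Take $a_j,b_j$ from Lemma~\ref{lem:factorization}, and let $f_j$ be the orthogonal projection of $a_j$ onto $L$. The group acts by isometries that preserve $L$, so its action commutes with the projection, and $F=\{f_1,\dots,f_d\}$ is invariant. By Lemma~\ref{lem:projection}, every $f_j$ has a center and is nonnegative. For fixed $y\in Q$, project both sides of~\eqref{eq:factorization} onto $L$. By (ii) the left side does not change, so
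\begin{equation}\label{eq:projected}
 \sigma_S(p(y))=\sum_{j=1}^d f_j(S)\,b_j(y)\qquad\text{for all }S\in\cS,\ y\in Q.
\end{equation}

Given $w\in[n-1]$, choose $y\in Q$ with $p(y)=x^w$. By (iii), some $j$ has $f_j(S_w)b_j(y)>0$. All terms in~\eqref{eq:projected} are nonnegative, so the function $g_w=f_j$ satisfies
\[
 g_w(S_w)>0\qquad\text{and}\qquad g_w([k])=0\quad\text{for all }k\in[n-1].
\]
In particular, $g_w$ distinguishes the two $w$-sets $S_w$ and $[w]$. Hence its orbit has $n$ elements, and its unique center $v$ is $w$ or $w+1$.
\begin{itemize}
\item If $v=w+1$, then $v\in S_w$, and every set of size $k>w$ that contains $v$ has the value $g_w([k])=0$. So $w=\max\{|S| : v\in S,\ g_w(S)>0\}$.
\item If $v=w$, then $v\notin S_w$, and every set of size $k<w$ that avoids $v$ has the value $g_w([k])=0$. So $w=\min\{|S| : v\notin S,\ g_w(S)>0\}$.
\end{itemize}
The maximum and the minimum do not change when $g_w$ and $v$ are replaced by $\pi.g_w$ and its center $\pi(v)$. Therefore an orbit contains $g_w$ for at most two values of $w$, one from each case. It follows that $F$ contains at least $(n-1)/2$ orbits of size $n$, which contradicts $d<\binom n2$.
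\end{proof}

\begin{remark*}
The alternating group $\altGr{n}$ is transitive on the $r$-subsets of $[n]$ for every $r$, and it has $n!/2\ge\binom n2$ elements. So the same proof applies if the maps $\varkappa_\pi$ are required only for even permutations, as in~\cite{BP}.
\end{remark*}

\section{Permutahedron}
\label{sec:perm}

\begin{theorem}\label{thm:perm}
For $n\ge3$, every extension of $\Pi_n$ that is symmetric with respect to $\symGr{n}$ has at least $\frac{n(n-1)}2$ facets.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} to
\[
 \sigma_S(x)=\sum_{i\in S}\Bigl(x_i-\frac{|S|+1}2\Bigr).
\]
These functions are nonnegative on $\Pi_n$, because $k$ distinct positive integers have sum at least $k(k+1)/2$. Conditions (i) and (ii) are immediate from the formula. For (iii) take $x^w=(1,2,\dots,n)$, at which $\sigma_{[k]}=0$ for all $k$ and $\sigma_{S_w}=1$.
\end{proof}

\section{Cardinality Indicating Polytope}
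\label{sec:card}

\begin{theorem}\label{thm:card}
For $n\ge3$, every extension of $\PCard{n}$ that is symmetric with respect to $\symGr{n}$ has at least $\frac{n(n-1)}2$ facets.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} to
\[
 \sigma_S(x,z)=\sum_{t=0}^n\min\{t,|S|\}\,z_{t+1}-\sum_{i\in S}x_i\,.
\]
Condition (i) is immediate, and (ii) holds because $L$ contains every function of $|S|$. At the vertex $(\chi(W),e_{|W|+1})$ the value of $\sigma_S$ is $\min\{|W|,|S|\}-|W\cap S|\ge0$. For (iii) take the vertex with $W=[w]$, at which $\sigma_{[k]}=0$ for all $k$ and $\sigma_{S_w}=1$.
\end{proof}

\end{document}
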